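# The query complexity of testing submodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that testing submodularity of $f:\{0,1\}^n\to\mathbb R$ takes $2^{\Theta(\sqrt n\log n)}$ queries for every fixed distance $\varepsilon\in(0,1)$. This closes the gap between the tester of Seshadhri and Vondrák and the lower bound of Palit and Yoshida. More generally, we determine the query complexity, up to a constant factor in the exponent, on every grid $[m]^d$ with $d\ge4$ and for every $\varepsilon$ below an absolute constant. In particular, the polylogarithmic tester for Monge matrices has no analogue in dimension four. We also prove superpolynomial lower bounds for functions of polylogarithmic range and for $\kappa$-submodularity. The main tool is a selective version of the quadratic filter of Chierichetti, Dasgupta and Kumar.

## 1. Introduction

Write $[m]=\{0,\dots,m-1\}$. A *grid* is a product of such chains. A real function on a grid is *submodular* if $f(x)+f(y)\ge f(x\vee y)+f(x\wedge y)$ for all $x,y$. It is *$\varepsilon$-far* if it differs from every submodular function on at least an $\varepsilon$ fraction of the points.

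An *$\varepsilon$-tester* queries values of $f$. It must accept submodular functions and reject $\varepsilon$-far ones, each with probability at least $2/3$. Let $Q(m,d,\varepsilon)$ be the least number of queries of an $\varepsilon$-tester on $[m]^d$. All our lower bounds allow adaptivity and two-sided error.

### Previous results

* **The cube.** For fixed $\varepsilon$, Seshadhri and Vondrák [SV] proved $Q(2,n,\varepsilon)\le2^{O(\sqrt n\log n)}$. Palit and Yoshida [PY] recently proved the first superpolynomial lower bound, $2^{\sqrt n/5}$ for $\varepsilon<10^{-8}$.
* **Grids.** Parnas, Ron and Rubinfeld [PRR] introduced the problem on grids and proved $Q(m,2,\varepsilon)=O(\varepsilon^{-1}\log^2m)$. For fixed $d\ge3$ and $\varepsilon$, Ben-Eliezer [B] gave the upper bound $O(m^{d-1})$. I know of no earlier result excluding polylogarithmic testers in any fixed dimension.
* **Small ranges.** For fixed $\varepsilon$, Raskhodnikova and Yaroslavtsev [RY] test functions $\{0,1\}^n\to\{0,\dots,R\}$ with $\mathrm{poly}(n)$ queries when $R=O(\sqrt{\log n/\log\log n})$.

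Palit and Yoshida pose three open questions:

1. Is the factor $\log n$ in the exponent necessary?
2. Can functions with range size $\mathrm{poly}(n)$ be tested with $\mathrm{poly}(n)$ queries?
3. Is there a nontrivial lower bound for testing $\kappa$-submodularity with $\kappa\ge2$, a problem studied in [HP]?

We answer all three, and we treat all grids of dimension at least four.

### New results

**Theorem 1.** For every fixed $\varepsilon\in(0,1)$, $\;Q(2,n,\varepsilon)=2^{\Theta(\sqrt n\log n)}$.

Let $H(\lambda)=\lambda\ln(e/\lambda)$ for $0<\lambda\le1$, and $H(\lambda)=\ln(e\lambda)$ for $\lambda\ge1$. The function $H$ increases and $H(\lambda)/\lambda$ decreases. Hence changing $\lambda$ by a constant factor changes $H$ by at most a constant factor.

**Theorem 2.** There are absolute constants $c,C,\varepsilon_0>0$ with the following property. For $m\ge2$, $d\ge4$ and $0<\varepsilon\le\varepsilon_0$, put
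$$L=\min\{d,\ln(e/\varepsilon)\},\qquad \Psi=d\,H\big(m\sqrt{L/d}\big).$$
Then
$$c\,e^{c\Psi}\le Q(m,d,\varepsilon)\le e^{C\Psi}\qquad\text{and}\qquad Q(m,d,\varepsilon)\ge c\,m^{1/3}.$$

On $\{0,1\}^n$ we have $\Psi=\Theta(\sqrt{nL}\,\ln(2n/L))$. For $m\ge d$ we have $\Psi=\Theta(d\ln m)$.

**Theorem 3.** There is an absolute $\gamma>0$ such that, for every $\varepsilon\in(0,1)$ and all sufficiently large $n$ and $R$, $\varepsilon$-testing submodularity of functions $\{0,1\}^n\to\{0,\dots,R\}$ requires $2^{\min(n,R)^\gamma}$ queries.

Together with [RY], this places the range size at which testing becomes superpolynomial at $(\log n)^{\Theta(1)}$.

**Theorem 4.** For every fixed $\kappa\ge2$ there is $\varepsilon_\kappa>0$ such that $\varepsilon_\kappa$-testing $\kappa$-submodularity on $\{0,\dots,\kappa\}^n$ requires $2^{\Omega(\sqrt n\log n)}$ queries. This holds even if the input is promised to be monotone.

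The case $d=3$ and the constants in the exponents remain open.

### The idea and its sources

Chierichetti, Dasgupta and Kumar [CDK] repair an approximately submodular function by adding a concave quadratic in $|x|$, which pays for every bounded local violation. (They credit a related argument to Iyer and Bilmes.) We apply this filter only to selected sets of coordinates.

Given arbitrary functions $f_1,\dots,f_K$, where $f_j$ ignores the $j$th block of variables, we filter away every constraint except $\sum_j f_j\ge0$. The directions left unfiltered are rigid, so repairing one violation forces changes far away from it. We then choose the $f_j$ so that finding a violation requires solving a random search problem, such as 3SUM.

The use of two auxiliary bits comes from [SV]. Concave quadratics, matching random labels, a masking table and a second-moment load estimate all appear in [PY]. There the labels must be compared with block parities, whereas our reduction accepts arbitrary functions. This freedom gives the stronger results. Functions that each ignore one block come from the number-on-the-forehead model of Chandra, Furst and Lipton. Detecting a linear equation with a square is in the spirit of Behrend's construction. Lemma 11 adapts an argument for polynomial threshold functions [D+].

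## 2. Preliminaries

On a grid, $|x|$ is the sum of the coordinates, and $\Delta_if(x)=f(x+e_i)-f(x)$. We use the standard fact that $f$ is submodular if and only if all *mixed differences* $\Delta_i\Delta_jf$ with $i\ne j$ are nonpositive.

**Lemma 5 (squeezing).** Split the coordinates into two groups, and write points as $(u,v)$. Let $u\le u'$ and $v^-\le v^0\le v^+$. Suppose $F(u',v)-F(u,v)$ takes the same value at $v^-,v^0,v^+$. Let $G$ be submodular and agree with $F$ at the four points $(u,v^\pm),(u',v^\pm)$. If $G=F$ at one of $(u,v^0)$ and $(u',v^0)$, then $G=F$ at both.

*Proof.* By submodularity, $G(u',v)-G(u,v)$ is nonincreasing in $v$. It equals the common value at $v^-$ and at $v^+$, and hence at $v^0$. ∎

A *witness* for $f$ is a set on which no submodular function agrees with $f$. Call $f$ *$(w,\rho)$-packed* if it has pairwise disjoint witnesses that cover at least a $\rho$ fraction of the domain, each having at most $w$ points and a least element. Such an $f$ is $(\rho/w)$-far.

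We use three changes of domain.

**(a)** Add dummy coordinates.

**(b)** Enlarge a coordinate from $[r]$ to $[m]$, where $m\ge r$. With $b=\lfloor m/r\rfloor$, compose with $t\mapsto\min\{r-1,\lfloor t/b\rfloor\}$. The disjoint chains $\{i,i+b,\dots,i+(r-1)b\}$, $0\le i<b$, each map bijectively to $[r]$. They cover at least half of $[m]$.

**(c)** Replace a coordinate in $[r]$ by $z\in\{0,1\}^{2r^2}$. Substitute $|z|-r^2$, truncated to $[0,r-1]$, and subtract $M|z|^2$ with $M\ge2\max|f|$. This term pays for the mixed differences inside $z$. A symmetric chain decomposition gives $\binom{2r^2}{r^2+r-1}=\Omega(2^{2r^2}/r)$ disjoint chains through the levels $r^2,\dots,r^2+r-1$. They cover a constant fraction of the cube.

Each operation preserves submodularity, and a query to the new function costs one query to the old one. Each also turns a $(w,\rho)$-packed function into a $(w,\Omega(\rho))$-packed one. Indeed, fix the dummy coordinates, or restrict to one of the listed chains. On the resulting sublattice, the new function is the old one plus a function of a single coordinate, so every witness carries over.

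Throughout, large coefficients such as $M$ are integers chosen from worst-case bounds. They never depend on random choices.

## 3. The selective filter

Let $P$ be a grid, $K\ge3$ and $X=P^K$, with points $x=(x_1,\dots,x_K)$. A *system* consists of integer functions $f_1,\dots,f_K$ on $X$, bounded in absolute value by an integer $B\geq 1$, such that $f_j$ does not depend on the block $x_j$. Put $s=\sum_jf_j$.

A *frame* $\omega$ is a choice of $x_j^-\le x_j^0\le x_j^+$ in $P$ for each $j$. For $\tau\in\{-,0,+\}^K$ put $x^\tau=(x_j^{\tau_j})_j$. The *centre* of the frame is $x^0=(x_j^0)_j$.

Let $\mathcal T$ consist of the patterns with exactly one or two nonzero entries, together with the all-minus pattern. Then $|\mathcal T|=2K^2+1$. The set
$$W(\omega)=\{x^\tau:\tau\in\mathcal T\}$$
has a least element. The all-zero pattern is not in $\mathcal T$, and this is what will let sparse violations produce many disjoint witnesses.

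**Lemma 6.** Let $Y=[K+1]\times\{0,1\}^2$. Every system defines an integer function $F$ on $X\times Y$ such that:

1. the values of $F$ on $\{x\}\times Y$ are determined by $x$ and $f_1(x),\dots,f_K(x)$;
2. if $s\ge0$ everywhere, then $F$ is submodular;
3. if $s<0$ at the centre of $\omega$, then $W(\omega)\times Y$ is a witness for $F$.

*Proof.* Put $S_y=\sum_{j=1}^y(f_j+B)$ for $0\le y<K$, and $S_K=s$. Then $S_0=0$, $|S_y|\le2KB$, and $S_y\ge0$ for $y<K$. Moreover $S_y-S_{y-1}$ ignores $x_y$. Define
$$F(x,y,\beta)=-\beta_1\beta_2S_y(x)-8KB\,\Phi,\qquad 
\Phi=\sum_{j=1}^y\big(|x|-|x_j|\big)^2+(\beta_1+\beta_2)(|x|+y).\tag{1}$$
Property 1 is clear.

For property 2, the first term of $F$ has mixed differences at most $8KB$. Those of $\Phi$ are nonnegative integers. It therefore suffices to check the first term wherever the mixed difference of $\Phi$ vanishes.

* Take two coordinates of $x$, in blocks $i$ and $i'$ (possibly equal). The mixed difference of $\Phi$ vanishes only if $\{1,\dots,y\}\subseteq\{i,i'\}$. Then each summand of $S_y$ ignores one of the two coordinates, so the first term contributes zero.
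* Take a coordinate of block $i$ and the step from $y-1$ to $y$. The mixed difference of $\Phi$ vanishes only if $i=y$. Again the first term contributes zero.
* Take one bit of $\beta$ and a coordinate of $(x,y)$. The mixed difference of $\Phi$ is $1$.
* Take both bits of $\beta$. The mixed difference of $F$ is $-S_y(x)\le0$.

For property 3, suppose a submodular $G$ agrees with $F$ on $W(\omega)\times Y$. Fix $\beta$. At $y=0$ the function $F$ is affine in $x$. Apply Lemma 5 with $v=x_2$, where $u\to u'$ changes $x_1^0$ to $x_1^+$. This gives $G=F$ at $(x^0,0,\beta)$.

Next, $F(x,y,\beta)-F(x,y-1,\beta)$ ignores $x_y$. So Lemma 5 with $v=x_y$ carries agreement from $(x^0,y-1,\beta)$ to $(x^0,y,\beta)$. Hence $G=F$ at all four points $(x^0,K,\beta)$. The mixed difference there is $-s(x^0)>0$, a contradiction. ∎

When the blocks are chains, four dimensions are enough.

**Lemma 7.** Let $K=3$, $P=[r]$ and $Y=[2]\times[4]$. Identify $((a,b,c),(\alpha,y))\in X\times Y$ with the point $(t,y,b,c)$ of the grid $[2r]\times[4]\times[r]^2$, where $t=2a+\alpha$. Every system defines a function $F$ on this grid with properties 1–3 of Lemma 6.

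*Proof.* Define
$$V=\begin{cases}f_1(b,c)&\text{if }y=0\text{ or }(\alpha,y)=(1,1),\\ f_2(a,c)+f_3(a,b)&\text{if }(\alpha,y)=(0,2),\\0&\text{otherwise.}\end{cases}$$
Let $\nu=0$ if $(\alpha,y)\in\{(0,1),(0,2)\}$, and $\nu=1$ otherwise. Let $\tilde y=y$ if $\alpha=0$, and let $\tilde y$ be $y$ truncated to $[1,2]$ if $\alpha=1$. Put
$$\lambda_1=2t+\tilde y,\qquad\lambda_2=2ry+t\,\mathbf 1[y\in\{1,2\}],\qquad\psi=ty-\lceil t/2\rceil\mathbf 1[y\ge2],$$
$$F=V-M_1\nu bc-M_2(b\lambda_1+c\lambda_2)-M_3\psi .$$
Choose $M_1$, then $M_2$, then $M_3$, each sufficiently large. We check all mixed differences.

(i) Consider the pair $(b,c)$. Where $\nu=1$, the $M_1$ term makes the mixed difference nonpositive. Where $\nu=0$, $F$ is a function of $b$ plus a function of $c$.

(ii) Consider $b$ and an edge of the $(t,y)$ plane. The function $\lambda_1$ strictly increases, so that the $M_2$ term dominates, on all edges except the steps $y:0\to1$ and $y:2\to3$ with $\alpha=1$. On those edges $V,\nu,\lambda_1$ are unchanged, so the increment of $F$ ignores $b$.

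(iii) Consider $c$ and an edge of the $(t,y)$ plane. The function $\lambda_2$ strictly increases on all edges except the $t$-steps with $y\in\{0,3\}$. On those edges $V,\nu,\lambda_2$ are unchanged, so the increment of $F$ ignores $c$.

(iv) Consider $(t,y)$. The mixed difference of $\psi$ is $1$, so that the $M_3$ term dominates, except on the squares $\{2a,2a+1\}\times\{1,2\}$. On these squares $\psi,\nu,\lambda_1,\lambda_2$ have mixed difference zero, and $F$ has mixed difference $-s(a,b,c)$.

This proves property 2, and property 1 is clear.

Now let a submodular $G$ agree with $F$ on $W(\omega)\times Y$. Lemma 5 gives $G=F$ at $(x^0,(\alpha,y))$ in three stages:

* for $(\alpha,y)=(0,1),(0,2)$, by (i), moving $b^0\to b^+$ with $v=c$;
* for $y\in\{0,3\}$, by (iii), moving $a^0\to a^+$ with $v=c$;
* for $(1,1)$ and $(1,2)$, from $(1,0)$ and $(1,3)$ respectively, by (ii) with $v=b$.

If $s(x^0)<0$, then (iv) contradicts the submodularity of $G$. ∎

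In both lemmas the witnesses have $O(K^3)$ points and a least element.

## 4. Hard systems

An *$(N,\Lambda)$-spreader* on a finite poset $P$ is a random triple $a^-\le a^0\le a^+$ such that, for all $u,v\in P$ and $*\in\{-,0,+\}$,
$$\Pr[a^*=u]\le\frac{\Lambda}{|P|},\qquad
\Pr[a^0=u,\ a^\pm=v]\le\frac{\Lambda}{N|P|},\qquad
\Pr[a^0=u]\le\frac1N.\tag{2}$$
Replacing $N$ by $\max\{1,\lfloor N\rfloor\}$ preserves (2), so we may assume that $N$ is a positive integer. In this section $P$ can be any finite poset.

**Lemma 8.** Suppose $P$ has an $(N,\Lambda)$-spreader. In each of the two cases below there are distributions YES and NO on systems with the following properties.

* Under YES, $s\ge0$ always.
* Under NO, with probability at least $1/64$, there are frames with $s<0$ at their centres whose sets $W(\omega)$ are disjoint and cover an $\Omega(K^{-4}\Lambda^{-K})$ fraction of $X$.
* If an algorithm reads $(f_1(x),\dots,f_K(x))$ at $q$ adaptively chosen points, its acceptance probabilities under YES and NO differ by at most $\delta$.

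**Case A:** $K=3$, $B=O(N^2)$ and $\delta=q^3/(2N)$.

**Case B:** for any $r\ge2$ with $2^r\le N$, $\;K=r+1$, $B=3$ and $\delta=2q^3r^22^{-r}$.

*Proof.* All tables below have independent uniform entries. Each point $x$ receives two labels, $g$ and $h$. A table $\phi$ assigns a sign $\pm1$ to each possible label. Put $\sigma=-1$ for YES and $\sigma=+1$ for NO.

**Construction A.** Take tables $h_1,h_2:P\to\{1,\dots,N\}$ and $h_3:P\to\{1,\dots,2N\}$, with $h_j$ evaluated at $x_j$. Put $g=h_1+h_2$, $h=h_3$, and
$$f_1=-4h_2h,\qquad f_2=2h^2-4h_1h+\sigma\phi(h),\qquad f_3=2g^2+\phi(g).$$
Then $s=2(g-h)^2+\phi(g)+\sigma\phi(h)$.

**Construction B.** For $1\le j\le r$, take a table $g_j:P^{r-1}\to\{0,1\}$, evaluated at $(x_1,\dots,x_r)$ with $x_j$ omitted. Put $g=(g_1,\dots,g_r)$. Take a table $h:P\to\{0,1\}^r$, evaluated at $x_K$. Put
$$f_j=2\cdot\mathbf 1[g_j\ne h_j]+\mathbf 1[j=1]\,\sigma\phi(h)\quad(j\le r),\qquad f_K=\phi(g).$$
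Then $s=2\|g-h\|_1+\phi(g)+\sigma\phi(h)$.

In both constructions $s\ge0$ wherever $g\ne h$. Where $g=h$, we have $s=0$ under YES and $s=2\phi(h)$ under NO. This proves the first claim.

**Negative points are nearly pairwise independent.** Under NO let $Z=\{s<0\}$. Each point lies in $Z$ with the same probability $p$. We have $p=1/(4N)$ in A and $p=2^{-r-1}$ in B, so $1/p\le4N$. For $z\ne z'$ we claim
$$\Pr[z'\in Z\mid z\in Z]\le4p.$$

In A, one of the three hash entries read at $z'$ is not read at $z$. Given everything else, it makes $g=h$ at $z'$ with probability at most $1/N=4p$.

In B, if $z_K\ne z'_K$, then the $r$ bits of $h(z'_K)$ are fresh. Otherwise $z_i\ne z_i'$ for some $i\le r$, and the $r-1$ bits $g_j(z')$ with $j\ne i$ are fresh. Either way the probability is at most $2^{-(r-1)}=4p$.

Put $J=\mathbf 1_Z/p$. It follows that, for all weights $b_z\ge0$,
$$\mathbb E\Big(\sum_zb_zJ(z)\Big)^2\le4\Big(\sum_zb_z\Big)^2+4N\sum_zb_z^2.\tag{3}$$

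**Packing.** Draw a frame $\omega$ by using the spreader independently in each block. Define the following functions of $Z$:
$$T=\mathbb E_\omega J(x^0),\qquad A_\tau(x)=\mathbb E_\omega\big[J(x^0)\mathbf 1[x^\tau=x]\big],\qquad A=\sum_{\tau\in\mathcal T}A_\tau .$$
We have $\mathbb ET=1$. By (3) and the last bound in (2), $\mathbb ET^2\le8$. The Paley–Zygmund inequality gives $\Pr[T\ge1/2]\ge1/32$.

Every $\tau\in\mathcal T$ has a nonzero entry, so (2) gives
$$\Pr[x^\tau=x]\le\frac{\Lambda^K}{|X|},\qquad\Pr[x^0=z,\ x^\tau=x]\le\frac{\Lambda^K}{N|X|}.$$
Applying (3) and summing over $x$ yields $\mathbb E\sum_xA_\tau(x)^2\le8\Lambda^K/|X|$. By the Cauchy–Schwarz and Markov inequalities, with probability at least $63/64$,
$$\sum_xA(x)^2\le512\,|\mathcal T|^2\Lambda^K/|X|.$$
So with probability at least $1/64$, both this bound and $T\ge1/2$ hold.

In that event, let $U$ be the union of a maximal disjoint family of sets $W(\omega)$ with centres in $Z$. By maximality, $U$ meets every $W(\omega)$ whose centre is in $Z$. Therefore
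$$\tfrac12\le T\le\sum_{x\in U}A(x)\le|U|^{1/2}\Big(\sum_xA(x)^2\Big)^{1/2}.$$
Hence $|U|/|X|\ge1/(2048\,|\mathcal T|^2\Lambda^K)$, which is the second claim.

**Indistinguishability.** Fix the algorithm's coins. At each query, reveal all entries used to compute $g$ and $h$, together with $\phi(g)$ and $\sigma\phi(h)$. These determine the $f_j$.

A *collision* occurs if the $g$-label of some query equals the $h$-label of some query. A collision-free transcript prescribes $\phi$ and $\sigma\phi$ on disjoint sets, so its probability does not depend on $\sigma$. It thus suffices to bound the probability of a collision. For this we fix $\sigma$ and $\phi$.

In A, draw $q$ values for each of $h_1,h_2,h_3$ in advance, and hand them out as new arguments are queried. Each of the $q^3$ triples of these values satisfies $h_1+h_2=h_3$ with probability $1/(2N)$. A union bound finishes this case.

In B, draw a list of $q$ values for $h$ in the same way, and condition on it. Reveal the entries of the tables $g_j$ one at a time. *Mark* a point of $P^r$ at the moment when the second of its $r$ entries is revealed. Two entries from different tables belong to at most one common point, so at most $(qr)^2/2$ points are ever marked.

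When a point is marked, its other $r-2$ entries are uniform given the history. Its $g$-label therefore lies in the list with conditional probability at most $q2^{-(r-2)}$. Every queried point gets marked. So a collision has probability at most $2q^3r^22^{-r}$. ∎

**From Lemma 8 to lower bounds.** Suppose we turn systems into functions in such a way that:

* one query to the function costs at most $t$ reads of the system;
* YES systems give functions with the tested property;
* the packing event gives an $\varepsilon$-far function.

Repeat a $Q$-query tester a constant number of times to reduce its error to $10^{-3}$. It then accepts with probability at least $0.999$ under YES, and at most $1-0.999/64$ under NO. So $\delta\ge0.01$ with $q=O(tQ)$, and
$$tQ=\Omega(N^{1/3})\ \text{ in Case A},\qquad tQ=\Omega\big(2^{r/3}r^{-2/3}\big)\ \text{ in Case B}.\tag{4}$$

## 5. Spreaders

Let $P_{\kappa,k}=\{0,\dots,\kappa\}^k$, ordered by $x\le x'$ if $x_i\in\{0,x_i'\}$ for all $i$. The *level* of a point is its number of nonzero entries. For $\kappa=1$ this is the Boolean cube.

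**Lemma 9.** Let $r\ge1$ be an integer and let $\max\{r,\sqrt k\}\le b\le k/(4\kappa+4)$. Then $P_{\kappa,k}$ has a spreader with
$$N=\binom{\lfloor k/(2\kappa+2)\rfloor}{r},\qquad\Lambda=\exp\big(O_\kappa(k/b^2+rb/k)\big).$$

*Proof.* Choose $a^0$ uniformly among the points whose level is within $b$ of $\bar\jmath=\kappa k/(\kappa+1)$. By Chebyshev's inequality, these points form a fraction at least $1-k/(4b^2)$ of the poset.

Obtain $a^-$ by zeroing $r$ random nonzero entries. Obtain $a^+$ by giving random nonzero values to $r$ random zero entries. Given $a^0$, each of $a^\pm$ is uniform over at least $N$ points. The point $a^0$ is itself uniform over at least $N$ points.

By symmetry, $a^\pm$ is uniform given its level. Adjacent levels within $2b$ of $\bar\jmath$ have size ratio $\kappa(k-j)/(j+1)=\exp(O_\kappa(b/k))$. So moving $r$ levels multiplies the point probabilities by at most $\exp(O_\kappa(rb/k))$. This proves (2). ∎

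Taking $b=\sqrt k$ and $r=\lfloor\sqrt k\rfloor$ gives, for large $k$,
$$\Lambda=O_\kappa(1),\qquad N=2^{\Omega(\sqrt k\log k)}.\tag{5}$$

**Lemma 10.** For $m\ge2$ and real $1\le\ell\le k$, the grid $P=[m]^k$ has a spreader with $\Lambda=32e^\ell$ and
$$\ln N\ge\Omega\big(kH(m\sqrt{\ell/k})\big)-O(1).$$

*Proof.* Let $0<\theta\le\frac12\sqrt{\ell/k}$, to be chosen below, and put $\eta=\theta m$. Independently in each coordinate, take independent uniform $U,\xi\in(0,1)$, and set
$$U^0=U,\qquad U^\pm=U\pm\theta\xi\min(U,1-U).$$
Let the corresponding coordinate of $a^*$ be $\lfloor mU^*\rfloor$. Then $a^-\le a^0\le a^+$, and $a^0$ is uniform.

For fixed $\xi$, the map $U\mapsto U^\pm$ is a piecewise linear bijection of $(0,1)$ with slopes in $[1-\theta,1+\theta]$. So the density of $U^\pm$ lies in $[1-2\theta,1+2\theta]$, and it has mean $1$. With $\mu^\pm(v)=|P|\Pr[a^\pm=v]$, it follows that
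$$\mathbb E\,\mu^\pm(a^\pm)\le(1+4\theta^2)^k\le e^\ell.$$
Thus, with probability at least $7/8$, both values $\mu^\pm(a^\pm)$ are at most $16e^\ell$.

Let $\Gamma^\pm$ be $\Pr[a^\pm=v\mid a^0=u]$ evaluated at the sampled pair $(u,v)$. It is a product of $k$ one-coordinate factors, each at most $1$. Suppose that for some $N_0$ and each sign,
$$\Pr[\Gamma^\pm\le1/N_0]\ge7/8.\tag{6}$$
This forces $|P|/N_0\ge7/8$. Condition on the three events just described, which hold together with probability more than $1/2$. The resulting triple satisfies (2) with $\Lambda=32e^\ell$ and $N=N_0/4$.

We now prove (6) with $\ln N_0=\Omega(kH(\eta))$ in two regimes.

*Large steps: $\eta\ge10^4$.* Call coordinate $i$ central if $[a_i^0/m,(a_i^0+1)/m]\subseteq[1/64,63/64]$. A coordinate fails to be central with probability at most $1/16$. By Markov's inequality, at least $k/2$ coordinates are central with probability at least $7/8$.

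In a central coordinate, given $U$, the value $mU^\pm$ is uniform on an interval of length at least $\eta/64$. Its factor in $\Gamma^\pm$ is thus at most $64/\eta$. Take $N_0=(\eta/64)^{k/2}$.

*Small steps: $\eta\le1$ and $\eta k\ge2560$.* Fix a sign, and say that coordinate $i$ moves if $a_i^\pm\ne a_i^0$. Since $m|U^\pm-U|\le\eta/2$, it moves with probability at most $\eta/2$ given $a_i^0$. So each coordinate that moves contributes a factor of at most $\eta/2$.

At least $m/4$ points $j/m$ with integer $j$ lie in $[1/3,2/3]$. A coordinate moves whenever $\xi\ge1/2$ and $U$ is within $\theta/10$ of such a point on the appropriate side. These intervals are disjoint, so it moves with probability at least $\eta/80$. By Chebyshev's inequality, at least $\eta k/160$ coordinates move with probability at least $7/8$. Take $N_0=(2/\eta)^{\eta k/160}$.

Finally, put $\eta_0=\frac m2\sqrt{\ell/k}$. Choose $\eta=\eta_0$ if $\eta_0\ge10^4$, and $\eta=\min\{1,\eta_0\}$ otherwise. Then $\eta=\Theta(\eta_0)$. One of the two regimes applies unless $\eta\le1$ and $\eta k<2560$. In that case $\eta\ge k^{-1/2}$ forces $k=O(1)$, so $kH(2\eta_0)=O(1)$. A uniform $a^-=a^0=a^+$ with $N=1$ then suffices. ∎

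## 6. Amplifying the distance

**Lemma 11.** If $D$ is submodular on $\{0,1\}^t$, then at most $2t^{3/4}2^t$ edges have exactly one endpoint in $\{D=0\}$.

*Proof.* Write $\partial_iu(x)=\frac12\big(u(x^{i\to1})-u(x^{i\to0})\big)$ and $\chi_i=2x_i-1$. Let $\psi=\operatorname{sgn}D$ and $g_i=\operatorname{sgn}\partial_iD$, with $\operatorname{sgn}0=0$. The function $g_i$ ignores $x_i$, and by submodularity it is nonincreasing. The number of edges in question, divided by $2^t$, is at most
$$\sum_i\mathbb E|\partial_i\psi|=\sum_i\mathbb E[g_i\,\partial_i\psi]=\mathbb E\Big[\psi\sum_i\chi_ig_i\Big]\le\Big(\mathbb E\Big(\sum_i\chi_ig_i\Big)^2\Big)^{1/2}.$$
For $i\ne j$,
$$\mathbb E[\chi_i\chi_jg_ig_j]=\mathbb E[\partial_jg_i\,\partial_ig_j]\le\mathbb E|\partial_jg_i|=-\mathbb E[\chi_jg_i].$$
For fixed $i$, the right side sums over $j\ne i$ to at most $\sqrt t$, by Cauchy–Schwarz. So the second moment above is at most $t+t^{3/2}\le4t^{3/2}$. ∎

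For $f$ on a grid $\mathcal G$, define $f^{\oplus t}(x_1,\dots,x_t)=\sum_if(x_i)$ on $\mathcal G^t$. It is submodular whenever $f$ is.

**Lemma 12.** If $f$ is $(w,\rho)$-packed, then $f^{\oplus t}$ agrees with any submodular function on at most a $3w^2\rho^{-1}t^{-1/4}$ fraction of the points.

*Proof.* Let $G$ be submodular, $D=G-f^{\oplus t}$ and $S=\{D=0\}$. In each witness of the packing, join the least element to all the others. Call two points of $\mathcal G^t$ adjacent if they differ in only one factor and are joined there. Let $E$ be the number of adjacent pairs with exactly one point in $S$.

The joined pairs in $\mathcal G$ split into at most $w$ matchings. Each matching partitions $\mathcal G$ into chains of size one or two. Hence it partitions $\mathcal G^t$ into Boolean sublattices of dimension at most $t$. On each of these, $f^{\oplus t}$ is affine, so $D$ is submodular. Lemma 11 gives
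$$E\le2wt^{3/4}|\mathcal G|^t.$$

Now let $x\in S$, and suppose $x_i$ lies in a witness $W$ of the packing. As $x_i$ varies over $W$, the function $D$ cannot vanish throughout. Otherwise a restriction of $G$, minus a constant, would agree with $f$ on $W$. This copy of $W$ is connected, so it contains a pair counted by $E$. Each such pair arises from at most $w$ choices of $(x,i)$.

Let $n(x)$ be the number of indices $i$ for which $x_i$ is covered by the packing. We have shown that $\mathbb E[n(x)\mathbf 1_S]\le2w^2t^{3/4}$. On the other hand, $n(x)$ is binomial with mean at least $\rho t$ and variance at most $t$. So $\mathbb E[n(x)\mathbf 1_S]\ge\rho t\Pr[S]-\sqrt t$. The two bounds give the claim. ∎

## 7. Proofs of the theorems

### Theorem 2: upper bound

This extends the argument of [SV] to grids. If $L=d$, then $\Psi=d\ln(em)$ and we may read the whole function. So assume $L=\ln(e/\varepsilon)$. Put $\lambda=m\sqrt{L/d}$, $r=\lceil\lambda d\rceil$ and $\mu=d(m-1)/2$.

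Call a unit square *violated* if its mixed difference is positive. Let $x$ and $x'$ be its bottom and top corners. The functions $-\mathbf 1[\,\cdot\ge x']$ and $-\mathbf 1[\,\cdot\le x]$ are submodular, and each has mixed difference $-1$ on that square. Add a large multiple of the first if $|x'|\ge\mu$, and of the second otherwise. Doing this for every violated square makes $f$ submodular.

By Hoeffding's inequality, the points $z$ with $\big||z|-\mu\big|>r$ form a fraction at most $2e^{-2L}\le\varepsilon/2$. Among the other points, each repair changes at most $\binom{d+r}{d}$. So an $\varepsilon$-far function has at least $\varepsilon m^d/\big(2\binom{d+r}d\big)$ violated squares, out of at most $d^2m^d$ squares. Checking $O\big(d^2\binom{d+r}d/\varepsilon\big)$ random squares is therefore a tester.

Since $\lambda d\le r\le2\lambda d$,
$$\ln\binom{d+r}d\le\min\big\{r\ln(e+ed/r),\ d\ln(e+er/d)\big\}=O(\Psi).$$
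Also $\Psi\ge d\min\{1,\lambda\}\ge\sqrt{dL}\ge\max\{L,\sqrt d\}$, so $\ln(d^2/\varepsilon)=O(\Psi)$. ∎

### Theorem 2: lower bounds

For $m\le5$, the function $x_1x_2$ is $1/25$-far, so $Q\ge1$.

For $m\ge6$, put $r=\lfloor m/2\rfloor$ and $N=\lfloor r/3\rfloor$. Choose $a^-,a^0,a^+$ independently and uniformly from three consecutive intervals of length $N$. This is an $(N,5)$-spreader on $[r]$.

Apply Case A of Lemma 8, then Lemma 7, then operations (b) and (a). In the packing event we obtain an $(O(1),\Omega(1))$-packed function on $[m]^d$. For small enough $\varepsilon_0$, (4) gives $Q=\Omega(m^{1/3})$. This proves the last assertion of the theorem. It also proves $Q\ge ce^{c\Psi}$ for $d<37$, because then $\Psi=O(\ln m)$.

For $d\ge37$, put
$$k=\lfloor(d-34)/3\rfloor,\qquad\ell=\min\{k,\tfrac16\ln(e/\varepsilon)\}.$$
We have $\ell\ge1$ if $\varepsilon_0\le e^{-5}$. Apply Lemma 10, Case A and Lemma 6. Operation (c) replaces $y\in[4]$ by $32$ bits, so there are $34$ auxiliary bits in all. Operations (b) and (a) then give a function on $[m]^d$.

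In the packing event, its distance from submodularity is $\Omega(e^{-3\ell})=\Omega(\sqrt\varepsilon)$. This is at least $\varepsilon$ if $\varepsilon_0$ is small enough. Since $k=\Omega(d)$ and $\ell/k\ge L/(2d)$, Lemma 10 gives $\ln N\ge\Omega(\Psi)-O(1)$. Now apply (4). ∎

### Theorem 1

The upper bound is due to [SV]. It also follows from Theorem 2, since $Q$ is nonincreasing in $\varepsilon$.

For the lower bound, use (5) with $\kappa=1$, Case A, Lemma 6 and operation (c). This gives functions of $3k+34$ bits that are $(O(1),\Omega(1))$-packed in the packing event. By Lemma 12, there is a constant $t=t(\varepsilon)$ for which their $t$-fold sums are then $\varepsilon$-far.

Take the largest $k$ with $t(3k+34)\le n$, and add dummy coordinates. By (4) and (5), $Q(2,n,\varepsilon)\ge2^{\Omega(\sqrt n\log n)}$. ∎

### Theorem 3

Apply Lemma 9 with $\kappa=1$, $k=r^6$ and $b=r^4$. For large $r$ this gives $N\ge2^r$ and $\Lambda=e^{O(1/r)}$, so $\Lambda^{r+1}=O(1)$.

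Use Case B, Lemma 6 and operation (c). Since $B=3$, formula (1) shows that the resulting functions have $\mathrm{poly}(r)$ Boolean variables and integer values bounded by $\mathrm{poly}(r)$. In the packing event they are $(O(r^3),\Omega(r^{-4}))$-packed. By Lemma 12, their $t$-fold sums with $t=r^{41}$ are then $\varepsilon$-far, once $r$ is large in terms of $\varepsilon$.

After adding a constant, these sums have at most $r^{C_1}$ variables and take values in $\{0,\dots,r^{C_1}\}$, for an absolute integer $C_1$. Take $r=\lfloor\min(n,R)^{1/C_1}\rfloor$ and add dummy coordinates. By (4), testing requires $2^{\Omega(r)}$ queries. Any $\gamma<1/C_1$ works. ∎

### Theorem 4

An *orthant* of $P_{\kappa,n}$ is a Boolean cube $\prod_i\{0,c_i\}$ with all $c_i\ne0$. Ward and Živný [WZ] showed that a function is $\kappa$-submodular if and only if both of the following hold:

* it is submodular on every orthant;
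* the marginal gains from setting a zero coordinate to two different nonzero values always have a nonnegative sum.

The second condition holds for every monotone function.

Use Case A on $P=P_{\kappa,k}$ with the spreader (5), where $k=\lfloor(n-34)/3\rfloor$. Define $F$ by (1), reading $|\cdot|$ as the level, and apply operation (c). Let each of the $34$ auxiliary bits record whether a coordinate in $\{0,\dots,\kappa\}$ is nonzero. Pad with dummy coordinates. Finally, add a large multiple of the total level, so that the function is always monotone.

On each orthant, this function is an instance of the Boolean construction plus a linear function. So YES systems give $\kappa$-submodular functions.

Every frame lies in an orthant. If the auxiliary coordinates are restricted to $\{0,1\}$, then each witness also lies in an orthant, so no $\kappa$-submodular function agrees with our function on it. This restriction costs a factor $(2/(\kappa+1))^{34}$ in the covered fraction. In the packing event, the distance from $\kappa$-submodularity is therefore at least some constant $\varepsilon_\kappa>0$. Now (4) and (5) give the theorem. ∎

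## References

[B] O. Ben-Eliezer. Testing local properties of arrays. ITCS 2019; arXiv:1811.07448.

[CDK] F. Chierichetti, A. Dasgupta, R. Kumar. On additive approximate submodularity. arXiv, October 2020.

[D+] I. Diakonikolas, P. Harsha, A. Klivans, R. Meka, P. Raghavendra, R. Servedio, L.-Y. Tan. Bounding the average sensitivity and noise sensitivity of polynomial threshold functions. STOC 2010.

[HP] T. Haris, D. Palit. Testing $k$-submodularity. arXiv:2606.30433.

[PRR] M. Parnas, D. Ron, R. Rubinfeld. On testing convexity and submodularity. SIAM J. Comput. 32 (2003).

[PY] D. Palit, Y. Yoshida. Submodularity is barely testable. arXiv:2611.02374.

[RY] S. Raskhodnikova, G. Yaroslavtsev. Learning pseudo-Boolean $k$-DNF and submodular functions. SODA 2013.

[SV] C. Seshadhri, J. Vondrák. Is submodularity testable? Algorithmica 69 (2014); arXiv:1008.0831.

[WZ] J. Ward, S. Živný. Maximizing $k$-submodular functions and beyond. ACM Trans. Algorithms 12 (2016).
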